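\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsfonts}
\usepackage{amsmath}

\newcommand{\D}{\Delta}
\newcommand{\G}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\hf}{\tfrac12}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\av}[1]{\bigl\langle #1\bigr\rangle}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\title{AdS space propagators for arbitrary representations in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We evaluate the boundary convolution of two of Dobrev's intertwiners, and thereby the bulk-to-bulk propagator on Euclidean AdS$_{d+1}$, for every irreducible representation of $\Spin(d+1)$ and every boundary spin contained in it. The components are explicit multiple hypergeometric series of type $D_n$. For transverse fields whose Young diagram has at most $d/2$ rows they reduce to finite sums of derivatives of Gauss functions.
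\end{abstract}

\section{Introduction}

String theory and higher spin theory on AdS space contain fields of many symmetry types, and perturbation theory requires their propagators. Representation theory supplies the bulk-to-boundary propagators of all these fields as intertwiners \cite{Dobrev}. Leonhardt, Manvelyan and R\"uhl \cite{LMR} showed that the boundary convolution of a dual pair of intertwiners is a bulk-to-bulk propagator plus its shadow. They computed it for symmetric traceless tensors of ranks $0$, $1$ and $2$. Their sequel \cite{LMR2} gives an algorithm for symmetric tensors and carries it out up to rank $4$.

Costa, Gon\c{c}alves and Penedones \cite{CGP} developed this split representation for symmetric tensors of any rank. They describe the position space propagator by a recursion, which they conjectured from low ranks. Mode functions for symmetric tensors \cite{CH} and propagators for $p$-forms \cite{BNV} are also known. The weight shifting operators of Costa and Hansen \cite{CoH} relate different representations step by step and extend to mixed symmetry.

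In harmonic analysis the convolution is an Eisenstein integral, or matrix-valued spherical function. Wolf \cite{Wolf} expressed such functions by integrals which are recursive in the dimension. For the compact form of the group, Tirao and Zurri\'an \cite{TZ} solved the fundamental representations, van Pruijssen and Rom\'an \cite{vPR} gave an algorithm for a given representation, and Buri\'c, Russo and Vichi \cite{BRV} gave a construction by weight shifting. We know of no earlier closed formula of the kind obtained here, in which the dimension and all labels of the representation are parameters.

Theorem \ref{general} gives such a formula for all bulk representations and all boundary spins, including mixed symmetry tensors, spinor-tensors and the longitudinal modes. Its coefficients are finite sums of products of linear factors, in which a limit removes coincidences among the labels. For transverse fields with at most $d/2$ rows, Theorem \ref{gauss} performs this limit and the remaining infinite sum. Series with the same coupling of summation indices occur in the $D_n$ summation theorems of Bhatnagar and Schlosser \cite{BS}, and our use of partial fractions follows the method of Milne and Rosengren, see \cite{Ros}. The identification of the propagator with such a series is the new step. Throughout, the conformal dimension is generic and the two points are distinct, so contact terms are not discussed.

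Section \ref{setting} collects the known facts which reduce the convolution to a radial equation. In section \ref{series} we introduce the multiple series, derive its contiguous relations and solve the radial equation for generic labels. The propagators are obtained in section \ref{results}. The appendix derives the coupling coefficients of the radial equation.

\section{The setting}\label{setting}

\subsection{Bulk and boundary representations}

We use the abbreviations
\begin{align}
\mu=d/2,\qquad \nu=\D-\mu,\qquad n=d+1,\qquad d=2k+\eta,\quad \eta\in\{0,1\}.
\end{align}
For a vector of labels, $x^2$ means $\sum_a x_a^2$. The symbol $(\alpha)_m=\G(\alpha+m)/\G(\alpha)$ is used for all integers $m$. We assume $\nu\notin\mathbb Q$. Other values follow by continuation wherever the result is finite.

The bulk field takes values in an irreducible unitary representation $V_\tau$ of $\Spin(d+1)$ with highest weight $\tau=(\tau_1,\dots,\tau_{k+\eta})$. A representation $\rho=(\rho_1,\dots,\rho_k)$ of $\Spin(d)$ occurs in it, exactly once, if $\rho_j-\tau_1\in\mathbb Z$ and
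\begin{align}\label{branch}
\tau_1\ge\rho_1\ge\tau_2\ge\dots\ge\tau_k\ge|\rho_k| &\qquad (d\text{ even}),\nonumber\\
\tau_1\ge\rho_1\ge\tau_2\ge\dots\ge\rho_k\ge|\tau_{k+1}| &\qquad (d\text{ odd}).
\end{align}
We call these $\rho$ allowed and denote their projectors by $P_\rho$. The boundary field has dimension $\D$ and an allowed spin $\si$. The shifted labels are
\begin{align}
l_i=|\tau_i|+\mu+\hf-i,\qquad r_j=\rho_j+\mu-j,\qquad s_j=\si_j+\mu-j .
\end{align}
The quadratic Casimir eigenvalues of $\tau$ and $\rho$ differ by
\begin{align}
\kappa_\rho=l^2-r^2-d(d-1)/8 .
\end{align}

\subsection{Invariant kernels and the radial equation}

Let two points have geodesic distance $t$, and identify their fibres by parallel transport. An invariant kernel commutes with the rotations about the geodesic, so it has the form
\begin{align}
W=\sum_\rho W_\rho(t)\,P_\rho .
\end{align}
The $P_\rho$ take the place of the basic bitensors of \cite{AJ}, and no traces have to be subtracted.

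Let $E_{AB}$ be the antihermitian generators on $V_\tau$, with the index $0$ along the geodesic. The standard radial form of the covariant Laplacian \cite{Warner} is
\begin{align}
\nabla^2W=W''+d\coth t\,W'+\sum_{i=1}^d
\frac{\cosh^2t\,E_{0i}^2W-2\cosh t\,E_{0i}WE_{0i}+WE_{0i}^2}{\sinh^2t}.
\end{align}
We have $\sum_iE_{0i}^2P_\rho=-\kappa_\rho P_\rho$, and we define weights by
\begin{align}
-\sum_iP_\rho E_{0i}P_{\rho'}E_{0i}P_\rho=w(r,r')P_\rho .
\end{align}
The field equation for the representation $[\si,\D]$ is $\nabla^2W=(\nu^2-\mu^2-\kappa_\si)W$. For $\psi_r=(2\sinh t)^\mu W_\rho$ it reads
\begin{align}\label{radial}
\psi_r''-\Bigl(\La+\frac{B}{\sinh^2t}\Bigr)\psi_r+\frac{2\cosh t}{\sinh^2t}\sum_{r'}w(r,r')\psi_{r'}=0,
\end{align}
with $\La=\nu^2+\kappa_\rho-\kappa_\si$ and $B=2\kappa_\rho+\mu(\mu-1)$.

To write down the coefficients, let $y\in\mathbb C^n$ consist of the numbers $\pm l_i$, together with $-\hf$ if $d$ is even. Then
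\begin{align}\label{LB}
\La=\nu^2+s^2-r^2,\qquad B=y^2-2r^2-\frac{n-\eta}{4}.
\end{align}
Introduce the polynomials
\begin{align}
q(v)=\prod_{b=1}^n(v+\hf+y_b),\qquad p_r(v)=(v+\hf)^\eta\prod_{j=1}^k(v^2-r_j^2).
\end{align}
The $d$ roots of $p_r$ label the neighbours of $r$. The root $v=\pm r_j$ belongs to $r'=r\pm e_j$, and for odd $d$ the root $v=-\hf$ belongs to $r'=r$. The weights are
\begin{align}\label{weights}
w(r,r')=-\frac{q(v)}{p_r'(v)}\qquad\text{at the root $v$ belonging to $r'$},
\end{align}
see \cite{Gould} and the appendix. For even $d$ the common factor $v$ is cancelled first. For odd $d$ and $\rho_k=0$, both weights at the double root $-\hf$ are zero.

Inserting $\psi_r=\sum_{L\ge0}\psi_r^{(L)}e^{-(\nu+L)t}$ into (\ref{radial}) gives
\begin{multline}\label{rec}
\bigl[L(2\nu+L)+r^2-s^2\bigr]\psi_r^{(L)}\\
=4B\sum_{i\ge1}i\,\psi_r^{(L-2i)}-4\sum_{i\ge0}(2i+1)\sum_{r'}w(r,r')\,\psi_{r'}^{(L-2i-1)} .
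\end{multline}
The bracket is nonzero for $L>0$ because $\nu\notin\mathbb Q$. Hence there is a unique series solution with $\psi_r^{(0)}=\de_{rs}$. It converges for $t>0$, since in the variable $e^{-t}$ the system has a regular singularity at $0$ and its only other finite singularities are $\pm1$. This solution defines the propagator
\begin{align}
W^{\D,\si}=e^{-\D t}\bigl(P_\si+O(e^{-t})\bigr).
\end{align}

\subsection{The convolution of intertwiners}

Let $z=(z_0,\vec z)$ be Poincar\'e coordinates. Let $R(z)\in\Spin(d+1)$ be the rotation by $2\arctan(|\vec z|/z_0)$ in the plane of $e_0$ and $\vec z$ which acts on $\mathbb R^d$ as the reflection in $z$. In the orthonormal frame the intertwiner is
\begin{align}
K_{\D,\si}(z,\vec b)=\Bigl(\frac{z_0}{z_0^2+|\vec z-\vec b|^2}\Bigr)^{\D}\tau\bigl(R(z_0,\vec z-\vec b)\bigr)P_\si .
\end{align}
The convolution of \cite{LMR} is
\begin{align}
A^{\D,\si}(z,z')=\int d^db\;K_{\D,\si}(z,\vec b)\,K_{d-\D,\si}(z',\vec b)^*,
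\end{align}
where the star takes the adjoint of the matrix factor only. This is an Eisenstein integral, and Harish-Chandra's expansion \cite[ch.~9]{Warner} states that
\begin{align}\label{split}
A^{\D,\si}=c_\si(-\nu)\,W^{\D,\si}+c_\si(\nu)\,W^{d-\D,\tilde\si}.
\end{align}
Here $\tilde\si$ is the mirror image of $\si$, and $c_\si(\nu)$ is the eigenvalue on $P_\si V_\tau$ of $\int d^db\,(1+\vec b^{\,2})^{-\D}\tau(R(1,\vec b))$. It is known for all representations \cite{EKM}. In our normalization,
\begin{align}\label{cfun}
c_\si(\nu)=\pi^\mu\bigl[\G(\nu)\G(\nu+\hf)\bigr]^\eta\,
\frac{\prod_{j=1}^k\G(\nu+s_j)\G(\nu-s_j)}{\prod_{i=1}^{k+\eta}\G(\nu+\hf+l_i)\G(\nu+\hf-l_i)} .
\end{align}
The two terms in (\ref{split}) are the direct term and the shadow term of \cite{LMR}. What remains to be found is $W^{\D,\si}$.

\section{The radial equation and multiple hypergeometric functions}\label{series}

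The appropriate variable is
\begin{align}
\xi=\frac{1-\coth t}{2}=-\frac{e^{-2t}}{1-e^{-2t}},\qquad 4\xi(\xi-1)=\frac1{\sinh^2t}.
\end{align}
For $x,y\in\mathbb C^n$ we define
\begin{align}\label{defF}
F(x|y;\xi)=\sum_{m\in\mathbb N_0^n}f_m\,\xi^{M},\qquad M=\sum_am_a,
\end{align}
where
\begin{multline}\label{deff}
f_m=\prod_{a<b}\frac{x_a+m_a-x_b-m_b}{(x_a-x_b)\,(1+x_a+x_b)_{m_a+m_b}}\\
\times\prod_{a=1}^n\frac1{(1+x_a)_{m_a}}\prod_{b=1}^n
\frac{(x_a+\hf+y_b)_{m_a}(x_a+\hf-y_b)_{m_a}}{(1+x_a-x_b)_{m_a}} .
\end{multline}
For $n=1$ this is ${}_2F_1(x+\hf+y,x+\hf-y;x+1;\xi)$, a Legendre function. In this section all series are formal, and the argument $y$ is suppressed.

We put $u=x+m$ and write $\av{\varphi}=\av{\varphi}_x=\sum_mf_m\varphi(u)\xi^M$ for the series with an insertion. We also need
\begin{gather}
\bar q(v)=\prod_b(v+\hf-y_b)=(-1)^nq(-1-v),\qquad Q=q\bar q,\nonumber\\
g_b(x)=x_b\prod_{a\ne b}(x_a+x_b).
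\end{gather}
All shifts $x\to x\pm e_b$ are encoded in one polynomial in $v$,
\begin{align}
\Psi(v)=\Bigl\langle 2(1-\xi)\prod_a(v-u_a)-\prod_a(v-x_a)\Bigr\rangle .
\end{align}

\begin{lem}\label{contig}
For generic $x$ and $y$,
\begin{align}
\Psi(x_b)&=2\xi(\xi-1)\frac{Q(x_b)}{g_b(x+e_b)}\,F(x+e_b),\label{up}\\
\Psi(-x_b)&=2(-1)^ng_b(x)\,F(x-e_b),\label{down}\\
\av{M^2+u^2-x^2}&=2\xi\,\av{u^2+\textstyle\sum_au_a+\frac n4-y^2}.\label{quad}
\end{align}
\end{lem}

We begin the proof with (\ref{up}). As a function of $u$, the coefficient $f_m$ depends on $x$ only through a normalization constant and the factor $\prod_{a,b}\G(1+u_a-x_b)^{-1}$. Raising $x_b$ by one therefore multiplies it by a constant times $\prod_a(x_b-u_a)$. The term $m=e_b$ fixes the constant, and for every insertion $\varphi$ we get
\begin{align}\label{shift}
\Bigl\langle\varphi\prod_a(x_b-u_a)\Bigr\rangle_x=-\xi\,\frac{Q(x_b)}{g_b(x+e_b)}\av{\varphi}_{x+e_b}.
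\end{align}
The case $\varphi=1$ is (\ref{up}).

Next put $\omega_a=(u_a+\hf)^2$ and
\begin{align}
\alpha_a(u)=\frac{u_a\prod_c(u_a-x_c)}{\prod_{c\ne a}(u_a-u_c)},\qquad
\beta_a(u)=\frac{Q(u_a)}{\prod_{c\ne a}(\omega_a-\omega_c)} .
\end{align}
The definition (\ref{deff}) gives $f_{m+e_a}\alpha_a(u+e_a)=f_m\beta_a(u)$, and $\alpha_a$ vanishes at $m_a=0$. Shifting the index $m_a$ yields
\begin{align}\label{tele}
\Bigl\langle\sum_a\alpha_a\varphi_a\Bigr\rangle=\xi\,\Bigl\langle\sum_a\beta_a\varphi_a\Bigr\rangle
\end{align}
whenever $\varphi_a$ does not depend on $u_a$.

The $\alpha_a$ are the residues of $v\prod_c(v-x_c)/(v-u_c)$, and the $\beta_a$ are those of $\prod_c(\omega-y_c^2)/(\omega-\omega_c)$. Expansion at infinity gives
\begin{align}
\sum_a\alpha_a=\hf(M^2+u^2-x^2),\qquad \sum_a\beta_a=\sum_a\omega_a-y^2 .
\end{align}
So (\ref{tele}) with $\varphi_a=1$ is (\ref{quad}).

For (\ref{down}) we use (\ref{tele}) at the point $x-e_b$, with
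\begin{align}
\varphi_a=\prod_{c\ne a}\bigl((x_b-\hf)^2-\omega_c\bigr)=\prod_{c\ne a}(x_b-1-u_c)(x_b+u_c).
\end{align}
Abbreviate $D=\prod_c(x_b-1-u_c)$ and $T=\prod_c(x_b+u_c)$. A monic polynomial $H$ of degree $n$ satisfies Lagrange's formula
\begin{align}
\sum_aH(v_a)\prod_{c\ne a}\frac{v-v_c}{v_a-v_c}=H(v)-\prod_c(v-v_c).
\end{align}
Apply it to $v\prod_{c\ne b}(v-x_c)$ with nodes $u_a$ at $v=-x_b$, and to $\prod_c(\omega-y_c^2)$ with nodes $\omega_a$ at $\omega=(x_b-\hf)^2$. The results are
\begin{align}
\sum_a\alpha_a\varphi_a=D\,\bigl(g_b(x)-T\bigr),\qquad \sum_a\beta_a\varphi_a=Q(x_b-1)-DT .
\end{align}
Thus (\ref{tele}) becomes
\begin{align}
\av{D\,[g_b(x)-(1-\xi)T]}_{x-e_b}=\xi\,Q(x_b-1)F(x-e_b).
\end{align}
By (\ref{shift}) the factor $D$ moves the average back to $x$, and we obtain $\av{(1-\xi)T-g_b(x)}_x=g_b(x)F(x-e_b)$. This is (\ref{down}), and the lemma is proved.

\medskip
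We now attach the labels to the series. For $r\in s+\mathbb Z^k$ let
\begin{align}\label{defx}
x&=(\nu,s_1,\dots,s_k,-r_1,\dots,-r_k)&&(d\text{ even}),\nonumber\\
x&=(\nu,s_1,\dots,s_k,-r_1,\dots,-r_k,\mp\hf)&&(d\text{ odd}).
\end{align}
Let $x^0$ be the point with $r=s$ and the upper sign, and let $\de=x-x^0$. We set
\begin{gather}
N(x)=\frac{\prod_{a,b}(x^0_a+\hf-y_b)_{\de_a}}{\prod_a(1+x^0_a)_{\de_a}\prod_{a<b}(1+x^0_a+x^0_b)_{\de_a+\de_b}},\label{defN}\\
Z(x)=N(x)\,(2\sinh t)^{-X}F(x|y;\xi),\qquad X=\sum_ax_a+\frac\eta2 .
\end{gather}
For the pair of entries $(x_a,x_b)=(s_j,-r_j)$, the denominators of $N$ and $f_m$ combine to
\begin{align}\label{fact}
\frac1{(s_j-r_j+m_a+m_b)!},
\end{align}
which is zero when the argument is negative. We always combine them in this way. The products $Nf_m$ are then regular at $x^0_a+x^0_b=0$, so Lemma \ref{contig}, multiplied by $N$, holds at the points (\ref{defx}).

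\begin{lem}\label{solve}
Let $s$ and $y$ be generic. Put $\psi_r=Z(x)$ for even $d$, and let $\psi_r$ be the sum of $Z(x)$ over both signs in (\ref{defx}) for odd $d$. These series solve (\ref{radial}), with the coefficients (\ref{LB}) and (\ref{weights}), on the whole lattice $s+\mathbb Z^k$. They satisfy $\psi_r=e^{-\nu t}(\de_{rs}+O(e^{-t}))$.
\end{lem}

To prove this, note that $N(x+e_b)/N(x)=\bar q(x_b)/g_b(x+e_b)$. The relations (\ref{up}) and (\ref{down}) then take the common form
\begin{align}
N(x)(2\sinh t)^{-X}\,\Psi(\pm x_b)=\frac{q(\pm x_b)}{\sinh t}\,Z(x\pm e_b).
\end{align}
Each root of $p_r$ equals $x_b$ or $-x_b$ for one of the last $k+\eta$ entries of $x$, and the shift $x\pm e_b$ leads to the neighbour belonging to that root. In particular, the root $-\hf$ exchanges the two signs in (\ref{defx}). By (\ref{weights}) the weighted sum over the neighbours of $x$ is therefore a sum of residues,
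\begin{align}\label{hop}
\sum_{x'} w\,Z(x')=-\sinh t\;N(x)(2\sinh t)^{-X}\,\mathcal R,
\end{align}
where $\mathcal R$ is the coefficient of $v^{-1}$ in $\Psi(v)/p_r(v)$ at infinity.

Put $U=X+M$ and $S=u^2-2r^2-\eta/4$. Then
\begin{align}
\frac{\prod_a(v-u_a)}{p_r(v)}=v\exp\Bigl(-\frac Uv-\frac S{2v^2}+\dots\Bigr).
\end{align}
At $u=x$ we have $U=X$ and $S=\La$. Consequently
\begin{align}
\mathcal R=\av{(1-\xi)(U^2-S)-\hf(X^2-\La)}.
\end{align}
In the same variables (\ref{quad}) reads
\begin{align}
(1-2\xi)\av S=\av{\La-M^2+2\xi(U-B)} .
\end{align}
Eliminating $\av S$ and using $1-2\xi=\coth t$ and $X=U-M$, we find
\begin{align}\label{key}
2\coth t\;\mathcal R=\Bigl\langle (M+U\coth t)^2+\frac{U}{\sinh^2t}-\La-\frac B{\sinh^2t}\Bigr\rangle .
\end{align}
The logarithmic derivative of $(2\sinh t)^{-X}\xi^M$ is $-(M+U\coth t)$. So the first two terms in (\ref{key}) produce $Z''$, and (\ref{hop}) with (\ref{key}) is the radial equation.

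Finally, a term of $Z(x)$ starts at order $e^{-(X+2M)t}$. If (\ref{fact}) is nonzero for all $j$, then $X+2M-\nu\ge\sum_j|s_j-r_j|$. The value $X+2M=\nu$ is attained only for $x=x^0$ and $m=0$, where the coefficient is $1$. This proves Lemma \ref{solve}.

\medskip
We record one more property. If $x_a+\hf=\pm y_b$, only $m_a=0$ contributes to $F$. For $c\ne a$, the factors in $f_m$ which couple $m_c$ to $x_a$ or $y_b$ multiply to
\begin{align}\label{delete}
\frac{x_c+m_c-x_a}{x_c-x_a}\,\frac{(1+x_c+x_a)_{m_c}(x_c-x_a)_{m_c}}{(1+x_c+x_a)_{m_c}(1+x_c-x_a)_{m_c}}=1 .
\end{align}
Thus $x_a$ and $y_b$ can be deleted from $F$. If $y_b=-x_a-\hf$ and $\de_a=0$, they can be deleted from $N$ as well.

\section{Results for the propagators}\label{results}

\subsection{The general case}

For actual representations the labels differ by integers, and single terms of (\ref{deff}) can be indeterminate. We separate the labels in a way which respects the branching rule. Replace $s$ and $r$ by $s+\eps$ and $r+\eps$ with the same $\eps\in\mathbb C^k$, and let $y(\eps)$ have the entries
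\begin{align}\label{yeps}
&-l_j-\eps_j\quad(1\le j\le k),\qquad l_{j+1}+\eps_j\quad(1\le j\le k-1+\eta),\nonumber\\
&\text{and}\quad l_1-\eps_k,\ -\hf\quad(d\text{ even}),\qquad l_1,\ -l_{k+1}\quad(d\text{ odd}).
\end{align}
At $\eps=0$ this is the vector $y$ of section \ref{setting}. By $\lim$ we mean that first $\eps_k\to0$ and then the other $\eps_j\to0$. The limit is taken in each coefficient of $\xi$, which is a rational function of $\eps$.

\begin{thm}\label{general}
For every $d\ge1$, every $\tau$ and all allowed $\si$ and $\rho$,
\begin{align}\label{main}
W^{\D,\si}_\rho(t)=\sum_x(2\sinh t)^{-\mu-X}\,\lim\,N(x)\,F\Bigl(x\Big|y(\eps);\frac{1-\coth t}2\Bigr).
\end{align}
The sum runs over the one or two vectors (\ref{defx}), with $s$ and $r$ shifted by $\eps$. The limits exist. The resulting series converge for $|\xi|<1$ and continue analytically to all $\xi<0$.
\end{thm}

Together with (\ref{split}) and (\ref{cfun}), this evaluates the convolution for all representations.

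For the proof we follow the recursion (\ref{rec}) through the limit. By Lemma \ref{solve} the series $Z$ give its solution for generic labels. That solution is polynomial in $y$, so we may put $y=y(\eps)$ with generic $\eps$.

For allowed $\rho$ this substitution can be made termwise in $Z$. Indeed, $y$ enters a denominator only through the symbols with $\de_a=\si_j-\rho_j<0$ in the numerator of (\ref{defN}). The only factors there which are independent of $\eps$ are $l_j+\hf-s_j-i$ and, for even $d$ and $j=k$, $\hf-l_1-s_k-i$, with $1\le i\le\rho_j-\si_j$. They are nonzero by (\ref{branch}).

For even $d$ the factor $v$ of $q(v)$ cancels in (\ref{weights}). The only denominators left in the weights are $(r_i+\eps_i)^2-(r_j+\eps_j)^2$ with $i\ne j$. They stay nonzero on the whole lattice when $\eps_k=0$ and the other $\eps_j$ are generic, and so does the bracket in (\ref{rec}). Hence the limit $\eps_k\to0$ exists and again solves (\ref{rec}). For odd $d$ this first step is not needed.

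Now every weight leading from an allowed $\rho$ to a forbidden one vanishes identically in $\eps$. If $\rho_j=\tau_j$, the entry $-l_j-\eps_j$ of $y$ makes $q(r_j+\eps_j)$ zero. If $\rho_j=|\tau_{j+1}|$, the entry $l_{j+1}+\eps_j$ makes $q(-r_j-\eps_j)$ zero. For even $d$ and $\rho_k=-\tau_k$, the entry $-l_k$ does the same, since $\eps_k=0$. The allowed components therefore obey a closed finite recursion.

The coefficients of this recursion tend to the true ones as $\eps\to0$. A denominator could vanish only in the diagonal weight for odd $d$ and $\rho_k=0$. In that case $l_{k+1}=0$, so $q(-\hf)=0$ and the weight is identically zero, as it should be. Induction on $L$ shows that all $\psi_r^{(L)}$ converge to the coefficients of the propagator.

The expansions in $e^{-t}$ and in $\xi$ are related by a triangular transformation which does not depend on $\eps$. For odd $d$ the two terms of (\ref{main}) contain powers of $e^{-t}$ of opposite parity, so their limits exist separately. This proves (\ref{main}).

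Lastly, $e^{\nu t}\psi_r$ is holomorphic in $e^{-t}$ away from the cuts $\pm[1,\infty)$. Each limit in (\ref{main}) is thus holomorphic in $e^{-2t}\in\mathbb C\setminus[1,\infty)$, which corresponds to $\xi\in\mathbb C\setminus[1,\infty)$. This completes the proof.

\medskip
Most of the sums in (\ref{main}) terminate before the limit is taken. The index attached to $s_j$ is at most $\tau_j-\si_j$. The index attached to $-r_j$ is at most $\rho_j-|\tau_{j+1}|$, or $r_k+l_1-\hf$ if $d$ is even and $j=k$. The index attached to $\mp\hf$ is bounded if $\tau$ is integral. So only the index attached to $\nu$ has infinite range, except for spinor-tensors in odd $d$, where there are two such indices.

\subsection{Transverse fields of arbitrary symmetry}

Let $\tau$ have $h\le d/2$ nonzero entries, and let $\si=(\tau_1,\dots,\tau_k)$. For even $d$ this places no restriction on $\tau$. A tensor in $P_\si V_\tau$ is traceless and has no index along $e_0$. It follows that the wave $z_0^\D P_\si$, the intertwiner and both terms of (\ref{split}) are divergence free. Thus $W^{\D,\si}$ is the propagator of the massive transverse traceless field with Young diagram $\tau$.

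We put $\tau_{h+1}=0$, $l_{h+1}=\mu-\hf-h$ and $\theta=\xi\,d/d\xi$. For $1\le j\le h$ let
\begin{align}
\de_j=\tau_j-\rho_j,\qquad \gamma_j=\rho_j-\tau_{j+1}.
\end{align}
With $i$ and $j$ running from $1$ to $h$ unless indicated, define
\begin{align}
N_\rho&=\prod_{i<j}\frac1{(2-l_i-l_j)_{\de_i+\de_j}}\;\prod_j\frac{\prod_{i=1}^{h+1}(1-l_i-l_j)_{\de_j}}{(\frac32-l_j)_{\de_j}},\\
b_m&=\prod_{i<j}\frac{r_i-m_i-r_j+m_j}{(r_i-r_j)(1-r_i-r_j)_{m_i+m_j}}\nonumber\\
&\qquad\times\prod_j\frac{\prod_{i=1}^{h+1}(\hf-r_j+l_i)_{m_j}(\hf-r_j-l_i)_{m_j}}{(1-r_j)_{m_j}\prod_i(1+r_i-r_j)_{m_j}},\\
\mathcal D_j&=\frac{(\theta+\nu+r_j-m_j)\,(\theta+\nu+r_j+1)_{\de_j}\,(\theta+\nu+1-r_j+m_j)_{\gamma_j-m_j}}
{(\nu+r_j-m_j)_{\de_j+m_j+1}\,(\nu+\frac32-l_j)_{\de_j+\gamma_j}} .
\end{align}

\begin{thm}\label{gauss}
For $d>2h$,
\begin{multline}\label{finite}
W_\rho^{\D,\si}=\frac{N_\rho}{(2\sinh t)^{\D+\de_1+\dots+\de_h}}
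\sum_{m_1=0}^{\gamma_1}\cdots\sum_{m_h=0}^{\gamma_h}b_m\,(-\xi)^{m_1+\dots+m_h}\\
\times\mathcal D_1\cdots\mathcal D_h\;{}_2F_1(\D+1-d-\tau_1,\,\D-h;\,\nu+1;\,\xi).
\end{multline}
For $d=2h$ the formula holds with the following changes.
\begin{enumerate}
\item The index $m_h$ runs from $0$ to $r_h+l_1-\hf$. In $\mathcal D_h$, $\gamma_h$ is replaced by $m_h$. The third parameter of ${}_2F_1$ becomes $\nu+1-r_h+m_h$.
\item The equal factors $(\hf-r_j-l_{h+1})_{m_j}$ and $(1-r_j)_{m_j}$ are cancelled in $b_m$. The equal factors $(1-l_{h+1}-l_j)_{\de_j}$ and $(\frac32-l_j)_{\de_j}$ are cancelled in $N_\rho$.
\item For $j<h$ the quotient $(\hf-r_h-l_{j+1})_{m_h}/(1-r_j-r_h)_{m_j+m_h}$ in $b_m$ is replaced by
\[
(1-r_j-r_h+m_j+m_h)_{\gamma_j-m_j}\big/(1-r_j-r_h)_{\gamma_j}.
\]
\end{enumerate}
\end{thm}

To derive this we apply the deletion rule (\ref{delete}) to Theorem \ref{general}. Since $s_j=l_j-\hf$, each $s_j+\eps_j$ is deleted together with $-l_j-\eps_j$.

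For odd $d$ we have $l_{k+1}=0$. The term with last entry $+\hf$ then has $N=0$, and in the other term the entry $-\hf$ is deleted together with $-l_{k+1}$. For even $d$ the factors containing $y_n=-\hf$ cancel the denominators $(1+x_a)_{m_a}$ and $(1+x_a^0)_{\de_a}$, and we can set $\eps_k=0$ termwise.

For $j>h$ we have $\rho_j=0$. Then $-r_j-\eps_j$ is deleted together with $l_{j+1}+\eps_j$, or with $-\hf$ if $d$ is even and $j=k$. There remains a series in $h+1$ variables, with
\begin{align}
x=(\nu,-r_1-\eps_1,\dots,-r_h-\eps_h),\qquad y=(l_1,l_2+\eps_1,\dots,l_{h+1}+\eps_h),
\end{align}
where $\eps_h=0$ if $d=2h$.

For $d>2h$ the bounds $m_j\le\gamma_j$ imply $m_j-r_j\le-l_{j+1}-\hf<0$. Also $r_i\le l_{j+1}-\hf$ for $i>j$. Hence no denominator of $b_m$ or $N_\rho$ vanishes, and we can put $\eps=0$ termwise. For $d=2h$ the same is true after the second and third changes, both of which are identities at nonzero $\eps_j$. The new denominator is nonzero because its largest factor is $-r_h-l_{j+1}-\hf\le-1$.

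At $\eps=0$ we have $N=N_\rho/\prod_j(\nu+\frac32-l_j)_{\de_j}$. If $m_0$ is the index attached to $\nu$, then $f_m$ is $b_m$ times
\begin{multline}
\frac{\prod_{i=1}^{h+1}(\nu+\hf+l_i)_{m_0}(\nu+\hf-l_i)_{m_0}}{m_0!\,(\nu+1)_{m_0}}\\
\times\prod_j\frac{\nu+m_0+r_j-m_j}{(\nu+r_j)\,(\nu+1+r_j)_{m_0}(\nu+1-r_j)_{m_0+m_j}(1-\nu-r_j)_{m_j}} .
\end{multline}
Two kinds of quotient in this expression are polynomials in $m_0$:
\begin{align}
\frac{(\nu+\hf+l_j)_{m_0}}{(\nu+1+r_j)_{m_0}}&=\frac{(\nu+1+r_j+m_0)_{\de_j}}{(\nu+1+r_j)_{\de_j}},\\
\frac{(\nu+\hf-l_{j+1})_{m_0}}{(\nu+1-r_j)_{m_0+m_j}}&=\frac{(\nu+1-r_j+m_j+m_0)_{\gamma_j-m_j}}{(\nu+1-r_j)_{\gamma_j}} .\label{second}
\end{align}
What is left is the coefficient of ${}_2F_1(\nu+\hf-l_1,\nu+\hf+l_{h+1};\nu+1;\xi)$. Replacing $m_0$ by $\theta$ in the polynomials gives (\ref{finite}). For $d=2h$ we do not use (\ref{second}) for $j=h$. Instead we cancel $(\nu+\hf-l_{h+1})_{m_0}$ against $(\nu+1)_{m_0}$, which gives the first change. This proves the theorem.

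\medskip
For $d>2h$ the second denominator of $\mathcal D_j$ vanishes at $\D=\tau_j+d-1-j-i$ with $0\le i<\tau_j-\tau_{j+1}$. These are the massless values \cite{Metsaev} for $i=0$ and the partially massless values for $i>0$.

\subsection{The symmetric traceless tensor of rank $J$}

For $d\ge3$ and $\tau=(J,0,\dots,0)$ the components are labelled by $\rho=0,\dots,J$, and (\ref{finite}) is a single sum:
\begin{align}\label{spinJ}
W_\rho={}&\frac{(2-d-2J)_{J-\rho}\,(3-d-J)_{J-\rho}}{(2-\mu-J)_{J-\rho}\,(\D+2-d-J)_J}\,(2\sinh t)^{-\D-J+\rho}\nonumber\\
&\times\sum_{m=0}^\rho\frac{(-\rho)_m(3-d-\rho)_m(J-\rho+1)_m(2-d-J-\rho)_m}{m!\,(2-\mu-\rho)_m\,(\D+\rho-1-m)_{J-\rho+m+1}}\,(-\xi)^m\nonumber\\
&\times(\theta+\D+\rho-1-m)\,(\theta+\D+\rho)_{J-\rho}\,(\theta+\D+2-d-\rho+m)_{\rho-m}\nonumber\\
&\times{}_2F_1(\D+1-d-J,\D-1;\nu+1;\xi).
\end{align}

To translate this into the notation of \cite{LMR}, let $\zeta=\cosh t$ and let $a$ and $c$ be null polarizations. Their bitensors $I_1=\langle a,\partial\rangle\langle c,\partial'\rangle\zeta$ and $I_2=\langle a,\partial\zeta\rangle\langle c,\partial'\zeta\rangle$ are, in the parallel frame,
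\begin{align}
I_1=-(\vec a,\vec c)-\zeta a_0c_0,\qquad I_2=(1-\zeta^2)\,a_0c_0 .
\end{align}
On the null cone $P_\rho$ projects onto spherical harmonics of degree $\rho$ in $\vec a/a_0$. The Gegenbauer expansion of $(a_0c_0+(\vec a,\vec c))^J$ therefore gives
\begin{multline}
\langle a^J,W c^J\rangle=\Bigl(\frac{2I_2}{1-\zeta^2}\Bigr)^J\sum_{\rho=0}^J
\frac{J!\,(\mu-\hf)_J\,(\rho+\mu-1)}{(\mu-1)\,(J-\rho)!\,(d-1)_{J+\rho}}\\
\times C_\rho^{\mu-1}\Bigl((\zeta^2-1)\frac{I_1}{I_2}-\zeta\Bigr)\,W_\rho .
\end{multline}

For $J=0$, (\ref{spinJ}) is $(2\sinh t)^{-\D}{}_2F_1(\D,\D+1-d;\nu+1;\xi)$. A quadratic transformation turns this into the scalar result of \cite{LMR}. For $J=1$ it gives
\begin{align}
W_0&=-\frac{2d}{\D+1-d}\,(2\sinh t)^{-\D-1}{}_2F_1(\D+1,\D-d;\nu+1;\xi),\nonumber\\
W_1&=\cosh t\,W_0+\frac{\sinh t}{d}\,W_0',
\end{align}
and the second equation is the divergence condition of the Proca field.

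\subsection{The Green function of the Laplacian}

The propagators for all $\si$ together give the inverse of $-\nabla^2+\mathfrak m^2$ on unconstrained $V_\tau$-valued fields. For generic $\mathfrak m^2>0$ its kernel at $t>0$ is
\begin{align}\label{green}
G=\sum_{\si}\frac{W^{\mu+\nu_\si,\si}}{2\nu_\si\,c_\si(\nu_\si)},\qquad \nu_\si=\sqrt{\mathfrak m^2+\mu^2+\kappa_\si}.
\end{align}
This follows from the usual Wronskian argument. The $W^{\mu\pm\nu_\si,\si}$ form a basis of solutions of the radial system. Square integrability at infinity leaves $G=\sum_\si a_\si W^{\mu+\nu_\si,\si}$. Green's formula with the regular solution $A=A^{\mu+\nu_\si,\si}$ gives, for every $t>0$,
\begin{align}
\operatorname{tr}A\big|_{t=0}=|S^d|\,\sinh^dt\;\operatorname{tr}(GA'-G'A).
\end{align}
The left side is $2^{-d}|S^d|\dim\si$. By (\ref{split}), the constant term in the expansion of the right side in powers of $e^{-t}$ is the same number times $2\nu_\si c_\si(\nu_\si)a_{\tilde\si}$. Since $\nu_\si$ and $c_\si$ are mirror symmetric, (\ref{green}) follows. With Theorem \ref{general}, every term in it is explicit.

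\section*{Appendix: The coupling weights}

We derive (\ref{weights}) by the method of characteristic identities \cite{Gould}. Regard $\mathcal E=(E_{AB})$ as a hermitian operator on $V_\tau\otimes\mathbb C^{d+1}$. With a suitable overall sign it is half the Casimir operator of the tensor product minus half the Casimir operators of the factors. Its eigenvalues are therefore $y_b-\mu+\hf$, one for each irreducible component.

Suppose first that all inequalities (\ref{branch}) hold with room to spare. The type $\rho$ then occurs once in each of the $d+1$ components. In another decomposition, it occurs once in $V_\rho\otimes e_0$ and once in $V_{\rho'}\otimes\mathbb C^d$ for each of the $d$ neighbours $\rho'$.

In the second basis of the multiplicity space, $\mathcal E$ is diagonal except for its first row and column. The first diagonal entry is $0$. The others are $-v'-\mu$, again by the Casimir formula, where $v'$ is the root of $p_r$ belonging to $r'$. The off-diagonal entries have squared modulus $w(r,r')$. Computing $\det(\mathcal E+v+\mu)$ in both bases gives
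\begin{align}\label{char}
\frac{q(v)}{p_r(v)}=v+\mu-\sum_{r'}\frac{w(r,r')}{v-v'} ,
\end{align}
and the residues are (\ref{weights}).

It remains to treat the other allowed labels. Up to sign, the moments $\sum_{r'}w(r,r')(v'+\mu)^i$ are the eigenvalues of $\sum E_{0j_1}E_{j_1j_2}\cdots E_{j_{i+1}0}$, with all $j$ running from $1$ to $d$. These are $\Spin(d)$-invariant elements of the enveloping algebra. All such elements are generated by the Casimir operators of the two groups \cite{Knop}, so the moments are polynomials in $\tau$ and $\rho$. Hence (\ref{char}) holds for all allowed labels.

The roots of $p_r$ coincide only for $\rho_k=0$. For even $d$, a rotation by $\pi$ in the $(0,1)$-plane exchanges the neighbours $\rho\pm e_k$, so each receives half of the residue at $v=0$. For odd $d$, neither $\rho-e_k$ nor $\rho$ occurs in $V_\rho\otimes\mathbb C^d$, so both weights vanish. These are the conventions stated after (\ref{weights}).

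\end{document}
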